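\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Where a non-radiating elastic source can jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for the Navier equation at a fixed frequency and in every
dimension, the boundary points at which a non-radiating force can jump. The
support is an arbitrary bounded open set. A force that is continuous and
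nonzero at an accessible boundary point can be non-radiating if and only if
every blow-up of the exterior there is a half-space, an ellipsoid, a
paraboloid, a cylinder over one of these, or a subset of a hyperplane. If the
exterior is not thin at the point, such a force of class $C^{\ell,\alpha}$
exists if and only if the boundary is $C^{\ell+1,\alpha}$. We give applications
to shape determination and to transmission eigenfunctions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

A source whose far field vanishes cannot be detected at the given frequency.
To recover a shape from one measurement, one therefore needs to know which
features of the support make a source visible. Bl{\aa}sten and Lin \cite{BL}
proved that a H\"older continuous non-radiating elastic force vanishes at the
corners of a planar support and on the edges of a three-dimensional one. Their
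work followed the acoustic results of \cite{Ikehata,BPS,Bsource}.

Later work in elasticity has treated further special geometries. Corners were
studied for generalized transmission eigenfunctions in \cite{DLS} and for
variable density in \cite{DGT}. Small supports and points of high curvature
were studied in \cite{DFL}. Most recently, Kow, Salo and Shahgholian \cite{KSS}
used blow-ups to treat anisotropic inclusions that are piecewise $C^1$ in the
plane or have an edge in higher dimensions. They leave Lipschitz domains open,
even in the plane, and point to the lack of a monotonicity formula.

More is known for the Helmholtz equation. Cakoni and Vogelius \cite{CV} and
Salo and Shahgholian \cite{SS} regarded the boundary as a free boundary. By
\cite{SS}, which builds on \cite{CKS,ALS}, if the source is Dini continuous and
nonzero at a boundary point, then the boundary is regular or the exterior is
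thin there. For nonnegative solutions of the obstacle problem with continuous
data, Blank \cite{Blank} proved Reifenberg flatness at regular points. These
arguments use maximum principles or monotonicity formulas that are not
available for the Navier equation.

In this paper we prove the regular-or-thin alternative for elastic sources,
with the optimal regularity. We also go beyond the alternative and give a
necessary and sufficient condition that covers thin points and requires only
continuity at one point. To our knowledge this condition is new for the
Helmholtz equation too, which is the case $\lambda=-\mu$ below.

\subsection{The mathematical formulation and the results}

Let $n\ge2$, $\omega>0$, $\mu>0$ and $\lambda+2\mu>0$. These conditions follow
from the strong convexity assumed in \cite{BL}. Put\footnote{The Laplacian is
printed with the coefficient $\lambda$ in the arXiv version of \cite{BL}. We use
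the standard operator, which matches the wave numbers given there.}
\[
\LL=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot,\qquad
\LL(\xi)=\mu|\xi|^2I+(\lambda+\mu)\,\xi\otimes\xi .
\]
The matrix $\LL(\xi)$ is positive definite for $\xi\ne0$. Given a bounded open
set $\Omega\subset\R^n$ and $\varphi\in L^\infty(\R^n;\C^n)$, let
$u\in H^2_{loc}(\R^n;\C^n)$ be the outgoing solution of
\begin{equation}\label{navier}
\LL u+\omega^2u=\chi_\Omega\varphi\quad\text{in }\R^n .
\end{equation}
Outside $\overline\Omega$ it is the sum of a compressional part $u_p$ and a
shear part $u_s$. They solve Helmholtz equations with wave numbers
$\omega_p=\omega/\sqrt{\lambda+2\mu}$ and $\omega_s=\omega/\sqrt\mu$. Outgoing
means that each satisfies the Sommerfeld condition. The force
$\chi_\Omega\varphi$ is \emph{non-radiating} if both far-field patterns vanish.

\begin{definition}
Write $\Lambda=\R^n\setminus\Omega$ and let $x_c\in\p\Omega$.
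\begin{enumerate}
\item The point $x_c$ is \emph{accessible} if, near $x_c$, the set $\Lambda$
lies in the closure of the unbounded component of $\R^n\setminus\overline\Omega$.
\item A closed set $T$ is a \emph{limit set} at $x_c$ if
$(\Lambda-x_k)/r_k\to T$ for some $r_k\downarrow0$ and $x_k\in\p\Omega$ with
$x_k\to x_c$. Here convergence of sets means locally uniform convergence of
their distance functions. The limit set is \emph{centred} if we can take
$x_k=x_c$.
\item The point $x_c$ is \emph{thin} if each centred limit set lies in a
hyperplane.
\item A \emph{quadric body} is a closed half-space, a solid ellipsoid, a solid
elliptic paraboloid, or a cylinder whose base is an ellipsoid or a paraboloid.
Slabs are included.
\end{enumerate}
\end{definition}

By the Arzel\`a--Ascoli theorem, every sequence $(x_k,r_k)$ as above has a
subsequence that produces a limit set. On a Lipschitz domain with connected
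exterior, all boundary points are accessible and none is thin. Our first
theorem decides where a non-radiating force has to vanish.

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^n$ be a bounded open set and let $x_c\in\p\Omega$ be
accessible. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a non-radiating force $\chi_\Omega\varphi$ such that
$\varphi$ is continuous at $x_c$ and $\varphi(x_c)\ne0$.
\item[(ii)] Every limit set at $x_c$ is a quadric body or lies in a hyperplane.
\end{enumerate}
When they hold, $\varphi(x_c)$ can be any vector of $\C^n$.
\end{theorem}

At a corner or an edge, the centred limit set is a wedge that violates (ii).
So Theorem~\ref{thm1} contains the main theorem of \cite{BL} and removes its
H\"older hypothesis. It applies equally to polyhedral vertices, conical points
of any cross-section and outward cusps. The second theorem gives the exact
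regularity at points that are not thin.

\begin{theorem}\label{thm2}
In the setting of Theorem~\ref{thm1}, suppose that $x_c$ is not thin.
\begin{enumerate}
\item[(a)] Statement {\rm(i)} holds if and only if every limit set at $x_c$ is
a half-space.
\item[(b)] Let $\ell\ge0$ be an integer and $0<\alpha<1$. Statement {\rm(i)}
holds with $\varphi$ of class $C^{\ell,\alpha}$ near $x_c$ if and only if, near
$x_c$ and after a rotation, $\Omega$ is the region above a $C^{\ell+1,\alpha}$
graph. The same is true with both classes replaced by $C^\infty$, or both by
real analytic.
\end{enumerate}
\end{theorem}

The hypothesis that $x_c$ is not thin cannot be removed; see
Remark~\ref{examples}. Next we determine shapes from one far field. Call a
boundary point of a convex set \emph{singular} if it has more than one
supporting hyperplane.

\begin{theorem}\label{thm3}
Let $\Omega,\Omega'\subset\R^n$ be bounded open convex sets. Assume that the
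closure of each is the closed convex hull of its singular points, as is the
case for polytopes and for finite circular cones and cylinders. Let
$\varphi,\varphi'$ be bounded, and continuous and nonzero at the singular
points of $\Omega,\Omega'$ respectively. If $\chi_\Omega\varphi$ and
$\chi_{\Omega'}\varphi'$ have the same far fields, then $\Omega=\Omega'$ and
$\varphi=\varphi'$ at all singular points.
\end{theorem}

Given $V\in L^\infty(\Omega)$, we call $v,w\in L^2(\Omega;\C^n)$ \emph{interior
transmission eigenfunctions} if
\[
\LL w+\omega^2w=0,\qquad \LL v+\omega^2(1+V)v=0\quad\text{in }\Omega,
\qquad v-w\in H^2_0(\Omega).
\]

\begin{theorem}\label{thm4}
Let $\Omega$ be bounded and equal to the interior of its closure, and let
$v,w$ be interior transmission eigenfunctions. Suppose that $Vv$ has a nonzero
limit at $x_c\in\p\Omega$. Then {\rm(ii)} holds at $x_c$. If $x_c$ is not thin,
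all limit sets at $x_c$ are half-spaces. If moreover $Vv$ extends to a
$C^{\ell,\alpha}$ function near $x_c$, then $\p\Omega$ is $C^{\ell+1,\alpha}$
near $x_c$.
\end{theorem}

\begin{remark}
Suppose that an inclusion of density $1+\chi_\Omega V$ does not scatter the
incident wave $u^{in}$. The scattered wave $u$ is $C^1$ and solves
\eqref{navier} with $\varphi=-\omega^2V(u^{in}+u)$. Let $\Omega$ be Lipschitz
with connected exterior, and let $V\in C^\alpha$. By Theorem~\ref{thm2},
$\p\Omega$ is $C^{1,\alpha}$ near every point where $Vu^{in}\ne0$. This answers
the question of \cite{KSS} on Lipschitz domains, in all dimensions, when only
the density varies and $u^{in}(x_c)\ne0$. We do not treat a contrast in the
elastic tensor or incident waves vanishing at $x_c$, which are also considered
in \cite{KSS}.
\end{remark}

The proofs rest on three observations. First, for a constant force, a suitable
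combination of the divergence and the curl of $u$ is the gradient of a solution
of a scalar obstacle problem. This lets us use the classification of Eberle,
Figalli and Weiss \cite{EFW}. Related reductions to Newtonian potentials appear
in the work on Eshelby's conjecture \cite{KM,Liu}. Second, the derivatives of
$u$ satisfy an energy inequality that needs no sign condition, and this gives
an improvement of flatness by linearization. Andersson \cite{And} used
linearization in place of the maximum principle for the Signorini problem.
Third, for a fixed $\Omega$ the problem is linear, so model solutions can be
glued together.

Section~\ref{sec2} classifies the global solutions. Section~\ref{sec3} studies
a general boundary point, and Section~\ref{sec4} proves the theorems. The
non-radiating forces needed for the converse statements are constructed in
Section~\ref{sec5}.

\section{Global solutions of the Navier equation}\label{sec2}

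In Sections~\ref{sec2} and~\ref{sec3} all functions are real, and $b$ denotes a
constant vector with $1/2\le|b|\le2$. Constants depend only on $n,\lambda,\mu$
unless stated otherwise. We write $B_r=B(0,r)$.

Let $\Gamma$ be the Kelvin matrix, so that $\LL\Gamma=\delta_0I$ and
$\nabla\Gamma$ is odd and homogeneous of degree $1-n$. The map
$f\mapsto D^2\Gamma*f$ is bounded on $L^p$ for $1<p<\infty$, and from
$L^\infty$ to $BMO$. We use the standard interior and boundary estimates for
$\LL$ (see \cite{GM}) and the analyticity of solutions of $\LL u=0$. We also
use that the gradient of a Sobolev function vanishes a.e.\ on its zero set.

\begin{definition}
A triple $(u,\Omega,g)$ is a \emph{solution} in an open set $D$ if $\Omega$ is
open, $g$ is bounded, $u\in H^2_{loc}(D;\R^n)\cap C^1(D;\R^n)$, and
\[
\LL u=\chi_\Omega g\ \text{ in }D,\qquad \nabla u=0\ \text{ in }D\setminus\Omega .
\]
\end{definition}

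This notion is invariant under rotations and under the rescaling
$u\mapsto r^{-2}u(x+r\,\cdot)$.

\begin{lemma}\label{energy}
Let $(u,\Omega,g)$ be a solution near $\overline{B(x,r)}$, with $|g-b|\le\eps$
in $B(x,r)$. For every $\tau\in\R^n$,
\begin{equation}\label{cacc}
\int_{B(x,r/2)}|\nabla\p_\tau u|^2\le\frac C{r^2}\int_{B(x,r)}|\p_\tau u|^2
+C\eps^2|\tau|^2\,|\Omega\cap B(x,r)| .
\end{equation}
Moreover, there are $\eps_0,c_0>0$ such that if $\eps\le\eps_0$ and
$x\in\overline\Omega$, then
\begin{equation}\label{nondeg}
\fint_{B(x,r)}|D^2u|^2\ge c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a(w,\zeta)=\int\mu\nabla w:\nabla\zeta+(\lambda+\mu)(\nabla\cdot
w)(\nabla\cdot\zeta)$. By Plancherel's theorem this form is coercive on
$H^1_0$. Let $w=\p_\tau u$ and $\zeta=\eta^2w$, where $\eta$ is a cut-off
supported in $B(x,r)$ and equal to $1$ on $B(x,r/2)$. Since $\zeta=0$ outside
$\Omega$, we have $\p_\tau\zeta=0$ a.e.\ there, and so
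$\int_\Omega b\cdot\p_\tau\zeta=0$. Hence
\[
a(w,\zeta)=\int\LL u\cdot\p_\tau\zeta=\int_\Omega(g-b)\cdot\p_\tau\zeta .
\]
The difference $a(\eta w,\eta w)-a(w,\zeta)$ is at most
$C\int|\nabla\eta||w|(|\nabla(\eta w)|+|\nabla\eta||w|)$. Coercivity and
Young's inequality give \eqref{cacc}.

Let $J(r)$ be the left side of \eqref{nondeg}, and let $\theta$ be the volume
fraction of $\Omega$ in $B(x,r)$. If $\eps_0\le1/4$, the equation gives
$|D^2u|\ge c>0$ a.e.\ in $\Omega$, so $\theta\le CJ(r)$. Suppose $J(r)<c_0$
with $c_0$ small. Then $\nabla u$ vanishes on half of the ball. The
Sobolev--Poincar\'e inequality with exponent $2n/(n+2)$ and H\"older's
inequality give $\fint_{B(x,r)}|\nabla u|^2\le Cr^2\theta^{2/n}J(r)$. By
\eqref{cacc},
\[
J(r/2)\le C(c_0^{2/n}+\eps_0^2)J(r)\le J(r)/2
\]
when $c_0,\eps_0$ are small. Iterating, $J(2^{-j}r)\to0$, which is impossible
for $x\in\Omega$. The case $x\in\p\Omega$ follows by approximating $B(x,r)$
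from inside by balls centred in $\Omega$.
\end{proof}

\begin{lemma}\label{compact}
Let $(u_k,\Omega_k,g_k)$ be solutions in open sets that exhaust $D$. Assume
that $u_k$ is bounded in $H^2_{loc}(D)$ and that $g_k\to b$ locally uniformly.
Then a subsequence converges in $C^1_{loc}\cap H^2_{loc}$ to a function $u$
with
\begin{equation}\label{limit}
\LL u=\chi_{D\setminus Z}\,b,\qquad Z=\{\nabla u=0\}.
\end{equation}
For large $k$, any given compact subset of $D\setminus Z$ lies in $\Omega_k$,
and any given compact subset of the interior of $Z$ is disjoint from
$\overline{\Omega_k}$.
\end{lemma}

\begin{proof}
The $u_k$ are bounded in $W^{2,p}_{loc}$ for all $p<\infty$. So we may assume
that $u_k\to u$ in $C^1_{loc}$ and that $\chi_{\Omega_k}\to\theta$ weakly-$*$,
with $\LL u=\theta b$. Compact subsets of $D\setminus Z$ eventually lie in
$\{\nabla u_k\ne0\}\subset\Omega_k$, so $\theta=1$ there. On $Z$ we have
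$D^2u=0$ a.e., so $\theta=0$. Since the weak limit is a characteristic
function, the convergence is strong in $L^2_{loc}$. Interior estimates then
give $u_k\to u$ in $H^2_{loc}$. The last claim follows from this and
\eqref{nondeg}.
\end{proof}

The next lemma adapts the argument of Andersson, Lindgren and Shahgholian
\cite{ALS} to our system.

\begin{lemma}\label{hessian}
Let $(u,\R^n\setminus Z,b)$ be a solution in $\R^n$ with $|Z|>0$ and
$D^2u\in BMO$. Then $|D^2u|\le C$, where $C$ also depends on the $BMO$
seminorm, but not on $Z$.
\end{lemma}

\begin{proof}
Fix $x$. For $j\in\mathbb Z$ let $Q_j=B(x,2^j)$, and put
\[
A_j=\fint_{Q_j}D^2u,\qquad\theta_j=\frac{|Z\cap Q_j|}{|Q_j|},\qquad
P_j=\Gamma*(\chi_{Z\cap Q_j}b).
\]
Then $\|D^2P_j\|_{L^2}^2\le C\theta_j|Q_j|$, and $\LL(u+P_j)=b$ in $Q_j$. So
$D^2(u+P_j)-A_j$ solves the homogeneous system in $Q_j$ and has bounded mean
square there. Interior estimates give
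\begin{equation}\label{split}
|D^2u+D^2P_j-A_j|\le C_1\quad\text{in }Q_{j-1}.
\end{equation}
As $D^2u=0$ a.e.\ on $Z$, we get $(|A_j|-C_1)_+^2\theta_{j-1}\le C\theta_j$.
Hence there is $M$ such that
\[
|A_j|>M\quad\text{implies}\quad\theta_{j-1}\le\theta_j/2 .
\]
Since $0<\theta_j\le1$ for large $j$, there are arbitrarily large $j$ with
$|A_j|\le M$.

Suppose $|A_i|>M$, and let $J$ be the least index above $i$ with $|A_J|\le M$.
Then $\theta_j\le2^{j-J+1}$ for $i\le j\le J$. Write
$P_J=P_{i+1}+\sum_{j=i+2}^J(P_j-P_{j-1})$. The mean of $|D^2P_{i+1}|$ over
$Q_i$ is bounded. The bound $|D^2\Gamma(y)|\le C|y|^{-n}$ gives
$|D^2(P_j-P_{j-1})|\le C\theta_j$ on $Q_i$. Averaging \eqref{split}, with index
$J$, over $Q_i$ yields $|A_i|\le M+C+C\sum_{j=i}^J\theta_j\le C$. Thus all
$A_i$ are bounded, and Lebesgue's differentiation theorem finishes the proof.
\end{proof}

Convexity of scalar global solutions is known from \cite{CKS,CSS}. We include a
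direct proof of the form that we need.

\begin{lemma}\label{convex}
Let $W:\R^n\to\R$ have bounded Hessian. Suppose that $\nabla W=0$ on a nonempty
open set $O$ and that $\Delta W=1$ a.e.\ outside $O$. Then $W$ is convex.
\end{lemma}

\begin{proof}
Note that $\p O$ is a null set, since a.e.\ on it $D^2W=0$ and $\Delta W=1$.
Suppose that $\operatorname{ess\,inf}\p_\tau^2W=-m<0$ for a unit vector $\tau$.
Put $f=\p_\tau^2W+m\ge0$. We first show that, for some $c_1>0$,
\begin{equation}\label{lower}
\fint_{B(x,r)}f\ge c_1\quad\text{for all }x\in\overline O,\ r>0 .
\end{equation}
Let $M(r)$ be this mean and $\theta(r)$ the volume fraction of $O$ in $B(x,r)$.
As $f=m$ on $O$, we have $m\theta\le M$. Rescale to $B(x,r)=B_1$ and write
$\theta=\theta(1)$. Let $P$ be the Newtonian potential with
$\Delta P=\chi_{O\cap B_1}$. Then
\[
\|D^2P\|_{L^2}^2\le C\theta,\qquad
\|\nabla P\|_{L^2(B_1)}^2\le\|\nabla P\|_{L^\infty}\|\nabla P\|_{L^1(B_1)}
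\le C\theta^{1+1/n}.
\]
The function $H=f+\p_\tau^2P$ is harmonic in $B_1$. Its mean value property
gives $M(1/4)\le M(1)+C\theta^{1/2}$, and $|H|\le C(M(1)+\theta^{1/2})$ in
$B_{1/2}$. If $M(1)$ is small, it follows that $\p_\tau^2P\le-m/2$ on
$O\cap B_{1/2}$. Take a cut-off $\eta$ supported in $B_{1/2}$ and equal to $1$
on $B_{1/4}$. Two integrations by parts give
\[
\frac m2|O\cap B_{1/4}|\le-\int\eta^2\Delta P\,\p_\tau^2P
\le-\int\eta^2|\nabla\p_\tau P|^2+C\int_{B_1}|\nabla P||D^2P|
\le C\theta^{1+1/(2n)} .
\]
So there is $c_2=c_2(n,m)>0$ such that $M(r)\le c_2$ implies
\[
\theta(r/4)\le\theta(r)/4,\qquad M(r/4)\le M(r)+C\theta(r)^{1/2}.
\]
If $M(r)<c_1$ with $c_1$ small, induction gives
$M(4^{-j}r)\le c_1+2C(c_1/m)^{1/2}\le c_2$ for all $j$. Then
$\theta(4^{-j}r)\to0$, so $x\notin O$. This proves \eqref{lower} for $x\in O$,
and by continuity for $x\in\overline O$.

Now choose $x_k\notin\overline O$ with $f(x_k)\to0$. Let $z_k\in\overline O$ be
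a nearest point and $r_k=|x_k-z_k|$. Along a subsequence,
$r_k^{-2}(W(z_k+r_k\,\cdot)-W(z_k))$ converges in $C^1_{loc}$ to a function
$W_0$ with bounded Hessian. We have $\p_\tau^2W_0\ge-m$, and $\Delta W_0=1$
where $\nabla W_0\ne0$. Also $\Delta W_0=1$ on a ball of radius one, at whose
centre $\p_\tau^2W_0=-m$. By the minimum principle, $\p_\tau^2W_0=-m$ on that
ball, and then on a whole component $D$ of $\{\nabla W_0\ne0\}$.

The field $\chi_D\nabla W_0$ is Lipschitz with symmetric derivative
$\chi_DD^2W_0$, so it equals $\nabla W_1$ for some $W_1$. Then
$(\p_\tau^2+m\Delta)W_1=0$ in $\R^n$. This equation is elliptic, so
$\Delta W_1=\chi_D$ has a continuous representative, and $D$ has full measure.
Hence $\p_\tau^2W_0=-m$ a.e., and weak convergence gives
$\fint_{B(z_k,r_k)}f\to0$. This contradicts \eqref{lower}.
\end{proof}

We shall use the following theorem of Eberle, Figalli and Weiss
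\cite[Theorem~1.1]{EFW}: \emph{if $W\ge0$ is not identically zero, solves
$\Delta W=\chi_{\{W>0\}}$ in $\R^n$, and $\{W=0\}$ has nonempty interior, then
$\{W=0\}$ is a quadric body.}

\begin{proposition}\label{global}
Let $u$ satisfy \eqref{limit} in $D=\R^n$, with $D^2u\in BMO$, $|Z|>0$ and
$Z\ne\R^n$. Then $Z$ is a quadric body.
\end{proposition}

\begin{proof}
We may assume $|b|=1$. By Lemma~\ref{hessian}, $D^2u$ is bounded. By
\eqref{nondeg}, every density point of $Z$ is then an interior point. So the
interior $O$ of $Z$ has full measure in $Z$. Put $\chi=\chi_{\R^n\setminus Z}$
and
\[
p=(\lambda+2\mu)\nabla\cdot u,\qquad s_{ij}=\mu(\p_iu_j-\p_ju_i),\qquad
Y_i=p\,b_i+\sum_js_{ij}b_j .
\]
The field $Y$ is Lipschitz and vanishes on $Z$. Since
$(\LL u)_j=\p_jp+\sum_i\p_is_{ij}$, we have $\nabla\cdot Y=b\cdot\LL u=\chi$.
The divergence and the curl of \eqref{limit} give
\[
\Delta p=b\cdot\nabla\chi,\qquad\Delta s_{ij}=b_j\p_i\chi-b_i\p_j\chi ,
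\]
and therefore $\Delta Y=\nabla\chi$. So $\p_iY_j-\p_jY_i$ is harmonic in
$\R^n$. It vanishes on $O$, hence everywhere. Thus $Y=\nabla W$ with
$\Delta W=\chi$, and $W$ is convex by Lemma~\ref{convex}.

The set $K=\{\nabla W=0\}$ is convex and consists of the minimum points of $W$.
It contains $Z$, and $K\setminus Z$ is null because $\Delta W=0$ a.e.\ on $K$.
As $Z$ is closed and $K$ is the closure of its interior, $K=Z$. The theorem
quoted above now applies to $W-\min W$.
\end{proof}

\section{Scattering by a general boundary point}\label{sec3}

In the three propositions of this section, $B$ is a ball centred at
$x_c\in\p\Omega$, the function $\varphi\in L^\infty(B;\R^n)$ is continuous at
$x_c$ with $|\varphi(x_c)|=1$, and $u\in H^2(B)\cap C^1(B)$ satisfies
\begin{equation}\label{local}
\LL u+\omega^2u=\chi_\Omega\varphi\ \text{ in }B,\qquad
u=0,\ \nabla u=0\ \text{ in }B\setminus\Omega .
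\end{equation}
After shrinking $B$, the triple $(u,\Omega,g)$ with $g=\varphi-\omega^2u$ is a
solution and $D^2u\in BMO(B)$. Also $g$ is continuous at $x_c$ and
$g(x_c)=\varphi(x_c)$.

\begin{proposition}\label{limits}
Let $T=\lim(\Lambda-x_k)/r_k$ be a limit set at $x_c$ that lies in no
hyperplane. Then $T$ is a quadric body and $0\in\p T$. A subsequence of
$u_k=r_k^{-2}u(x_k+r_k\,\cdot)$ converges as in Lemma~\ref{compact}, with
$D=\R^n$, $b=\varphi(x_c)$ and $Z=T$.
\end{proposition}

\begin{proof}
Let $q_k$ be the homogeneous quadratic polynomial with Hessian
$A_k=\fint_{B_1}D^2u_k$. Both $u_k-q_k$ and its gradient vanish at $0$. By the
John--Nirenberg inequality, $u_k-q_k$ is bounded in $W^{2,p}(B_R)$ for all
$p<\infty$ and all $R$. If $|A_k|\to\infty$ along a subsequence, then
$u_k/|A_k|$ subconverges in $C^1_{loc}$ to a homogeneous quadratic $q\ne0$. The
set $T$ then lies in the proper subspace $\{\nabla q=0\}$, which is excluded.

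So Lemma~\ref{compact} applies. The limit $u_0$ has $D^2u_0\in BMO$, and
$\operatorname{int}Z\subset T\subset Z$. Since $x_k\in\p\Omega$, the origin is
not interior to $Z$. If $|Z|=0$, then $\LL u_0=b$, and $D^2u_0$ is constant by
Liouville's theorem. Then $Z$ is a proper subspace, which is again excluded.
Hence $Z$ is a quadric body by Proposition~\ref{global}, and $T=Z$.
\end{proof}

\begin{definition}
Let $\nu$ be a unit vector and $\tau_1,\dots,\tau_{n-1}$ an orthonormal basis
of $\nu^\perp$. For a solution $(u,\Omega,g)$ and $x\in\p\Omega$, we say that
$(x,r,\nu)$ is \emph{$\sigma$-flat} if
\[
\sum_{j<n}\fint_{B(x,r)}|\nabla\p_{\tau_j}u|^2\le\sigma^2
\quad\text{and}\quad
\Omega\cap B(x,r)\subset\{y:(y-x)\cdot\nu>-r/2\}.
\]
\end{definition}

\begin{lemma}\label{flatlimit}
Let $(u_k,\Omega_k,g_k)$ be solutions in $B_1$ with $u_k(0)=0$ and $g_k\to b$
uniformly. Assume that $(0,1,e_n)$ is $\sigma_k$-flat for $u_k$, with
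$\sigma_k\to0$. Then $u_k$ converges, as in Lemma~\ref{compact}, to
$\frac12(x_n)_+^2\LL(e_n)^{-1}b$.
\end{lemma}

\begin{proof}
The equation expresses $\p_n^2u_k$ through $\chi_{\Omega_k}g_k$ and the other
second derivatives. So $D^2u_k$ is bounded in $L^2(B_1)$. As $\nabla u_k=0$ on
the cap $\{x_n\le-1/2\}$, Poincar\'e's inequality bounds $\nabla u_k$ in
$H^1(B_1)$. Interior estimates and $u_k(0)=0$ then bound $u_k$, and
Lemma~\ref{compact} applies.

For any limit $u$ and any $j<n$, the derivative $\p_ju$ is constant and
vanishes on the cap. So $u$ depends only on $x_n$. By \eqref{limit},
$u'=\phi\,\LL(e_n)^{-1}b$, where $\phi'=\chi_{\{\phi\ne0\}}$ and $\phi=0$ for
$x_n\le-1/2$. Thus $\phi=(x_n-t)_+$ for some $t$. Since $0\in\p\Omega_k$, the
origin belongs to $Z$ but not to its interior. Hence $t=0$.
\end{proof}

Arguing by contradiction, we obtain the following from Lemma~\ref{flatlimit}.
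For each $\kappa>0$ there is $\sigma_\kappa>0$ such that, if $(x,r,\nu)$ is
$\sigma_\kappa$-flat and $|g-b|\le\sigma_\kappa$ in $B(x,r)$, then for
$y\in B(x,r/2)$
\begin{equation}\label{sides}
(y-x)\cdot\nu\ge\kappa r\ \Rightarrow\ y\in\Omega,\qquad
(y-x)\cdot\nu\le-\kappa r\ \Rightarrow\ y\notin\overline\Omega .
\end{equation}

\begin{lemma}[Improvement of flatness]\label{improve}
For $0<\alpha<1$ there are $\delta\in(0,1/4)$ and $\eps,C>0$ with the following
property. Let $0<\sigma\le\eps$, let $(x,r,\nu)$ be $\sigma$-flat, and let
$|g-b|\le\eps\sigma$ in $B(x,r)$. Then $(x,\delta r,\nu')$ is
$\delta^\alpha\sigma$-flat for some $\nu'$ with $|\nu'-\nu|\le C\sigma$.
\end{lemma}

\begin{proof}
Normalize $(x,r,\nu)=(0,1,e_n)$ and $u(0)=0$. We fix $\delta$ and $C$ below. If
no $\eps$ works, there are counterexamples $u_k,\Omega_k,g_k,b_k,\sigma_k$ with
$\eps_k\to0$ and $b_k\to b$. Lemma~\ref{flatlimit} applies to them. Put
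$a=\LL(e_n)^{-1}b$.

For $j<n$, the functions $w_{k,j}=\p_ju_k/\sigma_k$ vanish on the cap and are
bounded in $H^1(B_1)$ by a universal constant. Pass to a limit $w_j$, weakly in
$H^1$ and strongly in $L^2$. Then $w_j=0$ for $x_n<0$. On compact subsets of
$\{x_n>0\}$ we eventually have $\LL w_{k,j}=\p_j(g_k-b_k)/\sigma_k$, which
tends to zero in distributions. So $w_j$ solves $\LL w_j=0$ in the upper
half-ball and has zero trace on $\{x_n=0\}$. By boundary regularity it is
smooth up to that plane from above, and
\[
|w_j(x)-(x_n)_+c_j|\le C|x|^2\quad\text{in }B_{1/2},\qquad
c_j=\p_nw_j(0^+),\quad|c_j|\le C .
\]

We claim that $c_j$ is parallel to $a$. Given $z\perp b$, choose $z_k\perp b_k$
with $z_k\to z$. In the whole ball,
\[
z_k\cdot\LL w_{k,j}=\sigma_k^{-1}\p_j\big(\chi_{\Omega_k}\,z_k\cdot(g_k-b_k)\big)
\to0 ,
\]
so $z\cdot\LL w_j=0$. But $\LL w_j$ is the measure on $\{x_n=0\}$ with density
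$\LL(e_n)\p_nw_j(x',0^+)$. Hence $\LL(e_n)c_j$ is parallel to $b$. That is,
$c_j=\gamma_ja$ with $|\gamma_j|\le C$.

Let $\nu_k$ be the unit vector in the direction of
$e_n+\sigma_k\sum_{j<n}\gamma_je_j$, so that $|\nu_k-e_n|\le C\sigma_k$. The
vectors $\tau_{k,j}=e_j-\sigma_k\gamma_je_n$ form an asymptotically orthonormal
basis of $\nu_k^\perp$. In $L^2(B_{1/2})$,
\[
\sigma_k^{-1}\p_{\tau_{k,j}}u_k=w_{k,j}-\gamma_j\p_nu_k
\to w_j-(x_n)_+c_j .
\]
Applying \eqref{cacc} in $B_{2\delta}$ gives
\[
\limsup_{k\to\infty}\ \sigma_k^{-2}\sum_{j<n}
\fint_{B_\delta}|\nabla\p_{\tau_{k,j}}u_k|^2\le C_2\delta^2
\]
with a universal $C_2$. Fix $\delta$ so that $C_2\delta^2<\delta^{2\alpha}$.
For large $k$, Lemma~\ref{flatlimit} also gives
$\Omega_k\cap B_\delta\subset\{y\cdot\nu_k>-\delta/2\}$. So $(0,\delta,\nu_k)$
is $\delta^\alpha\sigma_k$-flat, a contradiction.
\end{proof}

\begin{proposition}\label{regular}
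If $x_c$ is not thin, every limit set at $x_c$ is a half-space. If in addition
$\varphi$ is $C^\alpha$ near $x_c$, then near $x_c$ the set $\Omega$ is the
region above a $C^{1,\alpha}$ graph.
\end{proposition}

\begin{proof}
\emph{Step 1: a flat scale.} By Proposition~\ref{limits}, some centred limit
set $T$ is a quadric body with $0\in\p T$. Its boundary is smooth, so $T/s$
tends to a half-space $\{y\cdot\nu\le0\}$ as $s\to0$. By a diagonal argument
this half-space is itself a centred limit set. Let $u_0$ be the corresponding
limit in Proposition~\ref{limits}. For $\tau\perp\nu$, the function
$\p_\tau u_0$ solves the homogeneous system in $\R^n$ and vanishes on a
half-space, so it is zero. The convergence in Lemma~\ref{compact} now gives the
following: for each $\sigma>0$ there are arbitrarily small $r_0$ such that
\begin{equation}\label{start}
(x,r_0,\nu)\text{ is $\sigma$-flat for all }x\in\p\Omega\cap B(x_c,r_0/8).
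\end{equation}

\emph{Step 2: continuous forces.} Use Lemma~\ref{improve} with exponent $1/2$
and $b=g(x_c)$. Given $\kappa>0$, let $\sigma\le\min(\eps,\sigma_\kappa)$.
Choose $r_0$ in \eqref{start} so that $|g-b|\le\min(\eps,1)\sigma$ in
$B(x_c,2r_0)$. By iteration, for each $x$ in \eqref{start} and each $j$, the
triple $(x,\delta^jr_0,\nu_j)$ is $\sigma$-flat for some $\nu_j$.

Let $T=\lim(\Lambda-x_k)/r_k$ and fix $R$. For large $k$, one of the radii
$\delta^jr_0$ lies in $[2Rr_k,2Rr_k/\delta]$. By \eqref{sides}, in $B_R$ the
set $(\Lambda-x_k)/r_k$ agrees with a half-space bounded by a hyperplane
through $0$, except within distance $2\kappa R/\delta$ of that hyperplane. As
$\kappa$ and $R$ are arbitrary, $T$ is a half-space.

\emph{Step 3: H\"older forces.} Now $g\in C^\alpha$ near $x_c$. Use
Lemma~\ref{improve} with exponent $\alpha$ and $b=g(x)$. Fix a small
$\sigma\le\eps$. Then choose $r_0$ in \eqref{start} so small that
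$[g]_{C^\alpha}r_0^\alpha\le\eps\sigma$ and $1/2\le|g|\le2$ in $B(x_c,2r_0)$.
Put $r_j=\delta^jr_0$. By induction, for each $x$ in \eqref{start} there are
$\nu_j(x)$, with $\nu_0(x)=\nu$, such that
\[
(x,r_j,\nu_j(x))\text{ is $\delta^{j\alpha}\sigma$-flat},\qquad
|\nu_{j+1}(x)-\nu_j(x)|\le C\delta^{j\alpha}\sigma .
\]
So $\nu_j(x)$ converges to a vector $\nu(x)$, with error at most
$C\delta^{j\alpha}\sigma$. For small $\sigma$, all $\nu_j(x)$ are within $1/4$
of $\nu$, and \eqref{sides} holds at every scale $r_j$ with $\kappa=\delta/8$.

It follows that, in $B(x,r_0/2)\setminus\{x\}$, the cone
$\{(y-x)\cdot\nu\ge|y-x|/2\}$ lies in $\Omega$ and the opposite cone is
disjoint from $\overline\Omega$. Hence $\Omega$ is the region above a Lipschitz
graph near $x_c$. As $j\to\infty$ we may let $\kappa\to0$ in \eqref{sides}. So
the graph is differentiable at each $x$, with normal $\nu(x)$.

Finally, let $x,y$ be as in \eqref{start} with $r_{j+1}/2<|x-y|\le r_j/2$. For
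a linear map $M$ on $\R^n$ and unit vectors with $\xi\cdot\xi'>0$,
\[
|\xi-\xi'|\,|M|\le C\big(|M|_{\xi^\perp}|+|M|_{\xi'^\perp}|\big).
\]
Apply this to $M\tau=\nabla\p_\tau u$, $\xi=\nu_j(x)$ and $\xi'=\nu_j(y)$, and
take mean squares over $B(x,r_j/2)$. Flatness at $x$ and $y$, together with
\eqref{nondeg}, gives $|\nu_j(x)-\nu_j(y)|\le C\delta^{j\alpha}\sigma$. Thus
$|\nu(x)-\nu(y)|\le C(|x-y|/r_0)^\alpha$.
\end{proof}

For higher regularity we pass to a single scalar equation and use the hodograph
method of Kinderlehrer and Nirenberg \cite{KN}.

\begin{proposition}\label{higher}
Suppose that $x_c$ is not thin and that $\varphi$ is $C^{\ell,\alpha}$ with
$\ell\ge1$, or real analytic, near $x_c$. Then $\p\Omega$ is
$C^{\ell+1,\alpha}$, respectively real analytic, near $x_c$.
\end{proposition}

\begin{proof}
By Proposition~\ref{regular} the boundary is $C^{1,\alpha}$ near $x_c$. Let
$e_n$ be its inner normal at $x_c$. If $\varphi_n(x_c)\ne0$, put
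\[
q=(\lambda+2\mu)\nabla\cdot u,\qquad F=\varphi,\qquad\omega_*=\omega_p .
\]
Otherwise choose $j<n$ with $\varphi_j(x_c)\ne0$, and put
\[
q=\mu(\p_nu_j-\p_ju_n),\qquad F=\varphi_je_n-\varphi_ne_j,\qquad
\omega_*=\omega_s .
\]
In both cases $q\in H^1$ vanishes outside $\Omega$, we have $F_n(x_c)\ne0$, and
\eqref{local} gives $(\Delta+\omega_*^2)q=\nabla\cdot(\chi_\Omega F)$. That is,
\begin{equation}\label{weak}
\int_\Omega(\nabla q-F)\cdot\nabla\zeta=\omega_*^2\int_\Omega q\zeta
\quad\text{for all }\zeta\in C^1_c(B).
\end{equation}
By the Schauder theory of the Dirichlet problem \cite[\S8.11]{GT}, $q$ is
$C^{1,\alpha}$ up to $\p\Omega$. Then \eqref{weak} shows that $\nabla q-F$ is
tangential there, so $\p_nq(x_c)=F_n(x_c)$. Changing signs if necessary, we may
assume that this number is positive.

The map $y=(x',q(x))$ sends $\overline\Omega$, near $x_c$, onto a neighbourhood
of a boundary point in $\{y_n\ge0\}$. Its inverse is $x=(y',\psi(y))$, with
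$\psi\in C^{1,\alpha}$ and $\p_n\psi>0$. In these variables \eqref{weak} reads
\[
\int_{y_n>0}\big(A(y,\psi,\nabla\psi)\cdot\nabla\zeta
+\omega_*^2y_n\,\p_n\psi\,\zeta\big)\,dy=0,
\]
where, with $F=(F',F_n)$ evaluated at $(y',\psi)$,
\[
A(y,\psi,p)=\Big(p'+p_nF',\ F_n-F'\cdot p'-\frac{1+|p'|^2}{p_n}\Big).
\]
This conormal problem is uniformly elliptic, because
\[
\xi\cdot(\p_pA)\xi=|\xi'-\xi_np'/p_n|^2+\xi_n^2/p_n^2 .
\]
Since $F\in C^{1,\alpha}$, the tangential difference quotients of $\psi$ solve
linear conormal problems whose coefficients and data are uniformly $C^\alpha$.
The $C^{1,\alpha}$ estimate for such problems \cite{Lieberman} gives
$\nabla'\psi\in C^{1,\alpha}$, and the equation then gives
$\psi\in C^{2,\alpha}$. Repeating the argument yields
$\psi\in C^{\ell+1,\alpha}$. If $F$ is analytic, the smooth function $\psi$
solves an analytic elliptic equation with the analytic oblique boundary
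condition $A_n=0$. It is therefore analytic up to the boundary
\cite[Chapter~6]{Morrey}. Finally, $\p\Omega$ is the graph $x_n=\psi(x',0)$.
\end{proof}

\section{Proof of Theorems}\label{sec4}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Assume (i). Rellich's lemma, applied to $u_p$ and $u_s$, shows that $u=0$
outside a large ball. By analyticity, $u=0$ in the unbounded component of
$\R^n\setminus\overline\Omega$. Elliptic regularity gives $u\in C^1$. As $x_c$
is accessible, \eqref{local} holds in a small ball. The equation has real
coefficients, so after multiplying by a complex constant and taking real parts
we may assume that $\varphi$ is real and $|\varphi(x_c)|=1$.

Proposition~\ref{limits} now gives (ii). Propositions~\ref{regular}
and~\ref{higher} give the ``only if'' parts of Theorem~\ref{thm2}. The converse
statements are Propositions~\ref{glue} and~\ref{smooth} below.
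\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The difference of the two forces is non-radiating. Each point outside
$\overline\Omega\cup\overline{\Omega'}$ lies in the intersection of two open
half-spaces that avoid $\Omega$ and $\Omega'$ respectively. This intersection
is convex and unbounded, so the exterior of $\Omega\cup\Omega'$ is connected.

Suppose that a singular point $x_c$ of $\Omega$ lies outside
$\overline{\Omega'}$. It is accessible for $\Omega\cup\Omega'$, and near it the
difference of the forces is $\chi_\Omega\varphi$. The centred limit set at
$x_c$ is a cone with nonempty interior that is not a half-space, so (ii) fails.
Theorem~\ref{thm1} gives $\varphi(x_c)=0$, a contradiction. Taking convex hulls
we get $\overline\Omega\subset\overline{\Omega'}$, and by symmetry
$\Omega=\Omega'$. Applying Theorem~\ref{thm1} to
$\chi_\Omega(\varphi-\varphi')$ proves the last claim.
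\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Extend $u=v-w$ by zero. Then $u\in H^2(\R^n)$ solves \eqref{navier} with
$\varphi=-\omega^2Vv$, which is bounded near $x_c$. So $u$ is $C^1$ near $x_c$.
It vanishes outside $\overline\Omega$, and $\Lambda$ is the closure of that
exterior. Thus \eqref{local} holds. We normalize as in the first proof and
apply Propositions~\ref{limits}, \ref{regular} and~\ref{higher}.
\end{proof}

\section{Appendix: non-radiating sources}\label{sec5}

If $u\in C^{1,1}(\R^n)$ has compact support and vanishes outside $\Omega$, then
$(\LL+\omega^2)u$ is a bounded non-radiating force that vanishes a.e.\ outside
$\Omega$. So it is enough to construct such functions $u$. By linearity we may
take the prescribed value to be a real unit vector $b$. Write
$d=\dist(\cdot,\Lambda)$. Call a nonempty closed set \emph{admissible} if it is
a quadric body or lies in a hyperplane.

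\begin{lemma}\label{models}
For each admissible $T$ there is $v_T\in C^{1,1}(\R^n)$ with $\LL v_T=b$
outside $T$ and $|D^jv_T|\le C\dist(\cdot,T)^{2-j}$ for $j=0,1,2$. The constant
does not depend on $T$.
\end{lemma}

\begin{proof}
If $T\subset\{(x-y)\cdot\nu=0\}$ with $|\nu|=1$, take
$v_T=\frac12((x-y)\cdot\nu)^2\LL(\nu)^{-1}b$.

Let $T$ be an ellipsoid and $P=\Gamma*(\chi_Tb)$. It is classical that $P$ is
quadratic in $T$ (Newton, Eshelby \cite{Eshelby}); we recall the argument. For
$x$ inside $T$, let $t(x,\xi)$ be the distance from $x$ to $\p T$ in the
direction $\xi$. Since $\nabla\Gamma$ is odd,
\[
\nabla P(x)=\frac12\int_{\mathbb S^{n-1}}
\big(t(x,\xi)-t(x,-\xi)\big)\,\nabla\Gamma(-\xi)b\,d\xi .
\]
The expression in brackets is the sum of the roots of the quadratic equation
$x+t\xi\in\p T$, so it is affine in $x$. Hence $P$ agrees on $T$ with a
quadratic polynomial $q$, and $\LL q=b$. Put $v_T=q-P$. It vanishes with its
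gradient on $T$, and $\LL v_T=\chi_{\R^n\setminus T}b$. The $BMO$ seminorm of
its Hessian is bounded independently of $T$. Lemma~\ref{hessian} gives
$|D^2v_T|\le C$, and the other bounds follow.

Any other quadric body is a limit of ellipsoids. We take for $v_T$ a
$C^1_{loc}$ limit of the corresponding functions.
\end{proof}

\begin{proposition}\label{glue}
If {\rm(ii)} holds at $x_c\in\p\Omega$, there is a non-radiating force
$\chi_\Omega\varphi$ with $\varphi$ continuous at $x_c$ and $\varphi(x_c)=b$.
\end{proposition}

\begin{proof}
Let $\rho\in C^\infty(\Omega)$ be a regularized distance
\cite[Chapter~VI]{Stein}, so that $d/c\le\rho\le cd$ and
$|D^j\rho|\le C_jd^{1-j}$. Choose $0\le\psi\in C_c^\infty(-1,1)$ with
$\sum_{i\in\mathbb Z}\psi(t-i)=1$. Fix an integer $N\ge1$. For $i\in\mathbb Z$
and $m\in\mathbb Z^n$, put $s_i=2^{N(i+2)}$ and
\[
\theta_{i,m}(x)=\psi\big(N^{-1}\log_2\rho(x)-i\big)\prod_{l=1}^n\psi(x_l/s_i-m_l).
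\]
These functions form a partition of unity on $\Omega$, and at most $2^{n+1}$ of
them are nonzero at any point. On the support $S_{i,m}$ of $\theta_{i,m}$ we
have $2^{-3N}s_i\le\rho\le2^{-N}s_i$. Hence, with $C$ independent of $N$,
\begin{equation}\label{slow}
|D^j\theta_{i,m}|\le CN^{-1}d^{-j},\qquad j=1,2 .
\end{equation}

Suppose that $S_{i,m}$ contains a point of $B(x_c,R_N)$, and let $y\in\p\Omega$
be nearest to that point. Then $|y-x_c|\le2R_N$ and $s_i\le c2^{3N}R_N$, and
$S_{i,m}$ lies in the ball $B(y,(2\sqrt n+c)s_i)$. Admissibility is preserved
by translations and dilations. So by (ii) and compactness, if $R_N$ is small
enough, there is an admissible set $T_{i,m}$ with
\[
|\dist(\cdot,T_{i,m})-d|\le2^{-3N}s_i/(2c)\quad\text{on that ball.}
\]
In particular $d/2\le\dist(\cdot,T_{i,m})\le2d$ on $S_{i,m}$. In
$\Omega\cap B(x_c,R_N)$ define $u_N=\sum\theta_{i,m}v_{T_{i,m}}$. Then
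$\LL u_N-b=\sum[\LL,\theta_{i,m}]v_{T_{i,m}}$. By Lemma~\ref{models} and
\eqref{slow},
\[
|D^ju_N|\le Cd^{2-j}\quad(j\le2),\qquad|\LL u_N-b|\le C/N .
\]

We may assume that $R_{N+1}\le2^{-N}R_N$. Let $\beta$ be smooth, equal to $1$
on $(-\infty,-1]$ and to $0$ on $[-1/2,\infty)$. Put
\[
\eta_N=\beta\big(N^{-1}\log_2(|x-x_c|/R_N)\big),\qquad
u=\sum_{N\ge1}(\eta_N-\eta_{N+1})u_N\ \text{ in }\Omega,
\]
and $u=0$ in $\Lambda$. The $N$th term is supported where
$R_{N+2}\le|x-x_c|<R_N$, and the weights add up to $1$ near $x_c$. Since
$d\le|x-x_c|$, the functions $\eta_N$ also satisfy \eqref{slow}. Therefore
$|D^ju|\le Cd^{2-j}$ for $j\le2$, so $u\in C^{1,1}(\R^n)$. Moreover
$|\LL u-b|\le C/N$ in $\Omega\cap B(x_c,R_{N+1})$. Take
$\varphi=\LL u+\omega^2u$ in $\Omega$ and $\varphi=b$ in $\Lambda$.
\end{proof}

\begin{proposition}\label{smooth}
Suppose that near $x_c$ the set $\Omega$ is the region above a
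$C^{\ell+1,\alpha}$, smooth or analytic graph. Then there is a non-radiating
force with $\varphi(x_c)\ne0$ and with $\varphi$ respectively
$C^{\ell,\alpha}$, smooth or analytic near $x_c$.
\end{proposition}

\begin{proof}
Let $h$ be a positive harmonic function in $\Omega$ near $x_c$ that vanishes on
the graph. Up to the graph it has the same regularity as the graph. The Hopf
lemma, which holds in $C^{1,\alpha}$ domains, gives $\nabla h(x_c)\ne0$. Put
$u=\chi_\Omega\eta h^2b$, where $\eta$ is a cut-off with small support and
$\eta=1$ near $x_c$.

We have $D^2(h^2)=2\nabla h\otimes\nabla h+2hD^2h$. In the H\"older case,
interior estimates give $|D^jh|\le Cd^{\ell+1+\alpha-j}$ for $j\ge\ell+2$.
Thus $hD^2h$ tends to zero at the graph and
$|D^{\ell+1}(hD^2h)|\le Cd^{\alpha-1}$. So $hD^2h$ is $C^{\ell,\alpha}$ up to
the graph. In each case $u\in C^{1,1}(\R^n)$, and the restriction of
$\LL u+\omega^2u$ to $\Omega$ extends near $x_c$ to a function $\varphi$ of the
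required class. Its value at $x_c$ is $2\LL(\nabla h(x_c))b\ne0$.
\end{proof}

\begin{remark}\label{examples}
We close with three examples.

(1) Let $\Omega$ be the union of two externally tangent balls. In each ball,
solve $\LL u+\omega^2u=b$ near the sphere with zero Cauchy data, using the
Cauchy--Kovalevskaya theorem, and cut the solution off inside. This gives a
non-radiating force with $\varphi=b$ near $\p\Omega$. The point of contact is
accessible and thin, and $\p\Omega$ is not a graph there. So
Theorem~\ref{thm2} fails at thin points.

(2) Theorem~\ref{thm1} distinguishes between thin points. Remove a needle from
the unit ball of $\R^3$. For the needle $\{x_1^2+x_2^2\le x_3^4,\ x_3\ge0\}$,
the limit sets at the tip are half-spaces, circular cylinders and subsets of
lines. A non-radiating force can therefore be continuous and nonzero at the
tip. For the needle $\{x_1^4+x_2^4\le x_3^8,\ x_3\ge0\}$, one limit set is a
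cylinder whose base is not an ellipse. Every non-radiating force that is
continuous at the tip must then vanish there.

(3) Let $\Omega\subset\R^2$ be bounded near $0$ by the Lipschitz graph
$x_2=x_1\sin(\log\log(1/|x_1|))$. Its slope has vanishing mean oscillation, so
all limit sets at $0$ are half-planes, although there is no tangent line at
$0$. By Theorem~\ref{thm2}, a non-radiating force with $\varphi(0)\ne0$ can be
continuous at $0$ but cannot be H\"older continuous near $0$.
\end{remark}

\end{document}
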